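\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Hubicka}{Hubi{\v{c}}ka}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Di}{Di}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Simp}{Sim^{ep}}

\title[A short proof of the exact big Ramsey degrees of $\HH_3$]{Exact big Ramsey degrees of the\\ triangle-free Henson graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

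\begin{document}

\begin{abstract}
We give a short proof of the characterization of the big Ramsey degrees of the universal homogeneous triangle-free graph $\HH_3$, including the canonical partitions and the existence of a big Ramsey structure. The upper bound is a direct application of the classical Dual Ramsey Theorem, the only partition theorem used. The matching lower bound comes from one elementary lemma on dense sets.
\end{abstract}

\maketitle

\section{Overview}

Dobrinen proved in \cite{D1} that the triangle-free Henson graph has finite big Ramsey degrees, and described its canonical partitions in \cite{D2}. This paper gives a short proof of the latter result, using no theorem from either paper. In Section \ref{sec.upper} we describe the types, called diaries, and show that their number bounds the degree from above. In Section \ref{sec.canon} we show that each of them occurs in every copy of the Henson graph. The definition of the types printed in \cite{D2} needs two amendments, without which the count is too small. We prove the amended statement, which agrees with the later literature, and explain the difference in Subsection \ref{subsec.ep}.

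\section{Introduction}

Let $\HH_3$ be the Fra\"{\i}ss\'e limit of the finite triangle-free graphs. For a finite triangle-free graph $\bG$, the \emph{big Ramsey degree} $T(\bG,\HH_3)$ is the least $T$ such that every finite coloring of the copies of $\bG$ in $\HH_3$ takes at most $T$ values inside some copy of $\HH_3$. Following \cite{LSV}, a finite partition of the copies of $\bG$ is \emph{canonical} if two conditions hold. First, every finite coloring is constant on each class inside some copy of $\HH_3$. Second, each class \emph{persists}: it has a member in every copy of $\HH_3$. The number of classes is then $T(\bG,\HH_3)$.

Fix an enumeration of $\HH_3$ and a copy of $\bG$. As we run through the enumeration, four kinds of event happen to the vertices of the copy. Some of them meet their first neighbor; two groups of them are told apart; two groups meet their first common neighbor; or one of them is reached. A \emph{diary} is a history in which these events occur one at a time, subject to a rule on the last kind (Definition \ref{def.diary}). An embedding of $\bG$ with this history \emph{realizes} the diary. Write $\Di(\bG)$ for the finite set of diaries of $\bG$.

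\medskip
\noindent{\bf Theorem \ref{thm.main}.}
{\em Let $\chi$ be a finite coloring of the embeddings of $\bG$ into $\HH_3$. In some copy of $\HH_3$, every embedding of $\bG$ realizes a diary, and its color depends only on that diary. Moreover, every diary of $\bG$ is realized in every copy of $\HH_3$.}

\medskip
\noindent{\bf Corollary \ref{cor.main}.}
{\em The isomorphism types of diaries give a canonical partition of the copies of $\bG$, and $T(\bG,\HH_3)=|\Di(\bG)|/|\Aut(\bG)|$.}
\medskip

By Proposition \ref{prop.ep}, these types are the essential pair similarity types of \cite{D2}, once amended.

Several proofs are known. The one in \cite{D2} rests on the forcing arguments of \cite{D1}. Balko, Chodounsk\'y, Dobrinen, \Hubicka, Kone\v{c}n\'y, Vena and Zucker \cite{B1} treated all finitely constrained binary free amalgamation classes, starting from Zucker's upper bounds \cite{Z2}, which also use forcing. Cholak, Dobrinen and Towsner \cite{CDT} have recently made the forcing arithmetical. \Hubicka\ \cite{Hu} obtained finite, but not exact, bounds by a short argument from the Carlson--Simpson theorem. The closest work to ours, and the simplest route to the exact degrees that we know of, is \cite{B2}. It refines \Hubicka's method to a Ramsey theorem adapted to the generic partial order, obtains lower bounds by iterating that theorem, and outlines the triangle-free case in its final section.

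Our proof needs no specially adapted Ramsey theorem and no construction of subtrees, and its lower bound uses no Ramsey theorem at all. The savings have three sources. Diaries are defined on sets of vertices, so restricting them is trivial and constructing one for $\HH_3$ takes a paragraph. Linked sets are listed in binary order, which commutes with restriction, so the Dual Ramsey Theorem gives the exact upper bound directly. Finally, a single construction step realizes all four kinds of event.

Much is borrowed. Diaries, and their description as runs of a procedure on finite graphs, come from \cite[Section 3.4]{B1}; see also \cite{B2}. The graph $\Gamma$ below, its invariance under substitution, and the classification of tuples by first occurrences of columns are \Hubicka's \cite{Hu}. Inserting all pairwise linked sets in a fixed order is the idea of Dobrinen's canonical completions \cite{D2}. Proving persistence with sets that are dense in a cone goes back to Laflamme, Sauer and Vuksanovic \cite{LSV}, and was adapted to $\HH_3$ in \cite{D2}.

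\section{Review}

All graphs are nonempty, countable and triangle-free. Embeddings and copies are induced, and $N(x)$ is the set of neighbors of $x$. We identify $n$ with $\{0,\dots,n-1\}$.

\subsection{The coding tree of $\HH_3$}

We use two standard properties of $\HH_3$. Every countable triangle-free graph embeds into it. It also has the \emph{extension property}: if $F$ is a finite set of vertices and $I\sse F$ is independent, then infinitely many vertices $x$ satisfy $N(x)\cap F=I$.

Take the vertex set of $\HH_3$ to be $\om$, in any order. For $n\le x$, the \emph{trace} of $x$ at level $n$ is
\[
\tr_n(x)=N(x)\cap n .
\]
Read as binary words of length $n$, the traces form level $n$ of the coding tree, and $c_x=\tr_x(x)$ is the \emph{coding node} of $x$. Traces are ordered lexicographically: $s<t$ if the least element of their symmetric difference lies in $t$. Since there are no triangles, adjacent vertices have disjoint traces.

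\subsection{The Dual Ramsey Theorem}

For $1\le k\le\om$, a surjection $r:\om\to k$ is \emph{rigid} if $\min r^{-1}(i)$ increases with $i$. Rigid surjections correspond to partitions of $\om$ into $k$ pieces, and a composition of rigid surjections is rigid.

\begin{thm}[Dual Ramsey Theorem, Carlson and Simpson \cite{CS}]\label{thm.CS}
Let $k$ be finite. For every finite Borel coloring of the rigid surjections $r:\om\to k$, there is a rigid surjection $h:\om\to\om$ such that all the maps $r\circ h$ have the same color.
\end{thm}

We need this only for locally constant colorings. One $h$ can serve finitely many colorings, with different values of $k$. Indeed, if $h$ serves some of them, apply the theorem to the next coloring evaluated at $r\circ h$, obtaining $h'$, and replace $h$ by $h'\circ h$.

Let $\Gamma$ be the graph on $2^{<\om}$ in which $s$ and $t$, with $|s|<|t|$, are adjacent if $t(|s|)=1$ and there is no $i<|s|$ with $s(i)=t(i)=1$. Words of equal length are not adjacent. For a rigid surjection $h:\om\to\om$, put $m_i=\min h^{-1}(i)$ and
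\[
s^h=\langle s(h(j)):j<m_{|s|}\rangle .
\]

\begin{lem}[\Hubicka\ \cite{Hu}]\label{lem.Gamma}
The graph $\Gamma$ is triangle-free, and $s\mapsto s^h$ embeds $\Gamma$ into itself.
\end{lem}

\begin{proof}
If $s$ is adjacent to two longer words, both have a $1$ at $|s|$, so they are not adjacent. For the second claim, note that $h$ maps $m_i$ onto $i$, as sets. Hence $s^h$ and $t^h$ have a common $1$ exactly when $s$ and $t$ do. Also $|s^h|=m_{|s|}$, and $t^h(m_i)=t(i)$ for $i<|t|$. So the map is injective and preserves the comparison of lengths and the value $t(|s|)$.
\end{proof}

\section{Upper bounds}\label{sec.upper}

\subsection{Diaries and the upper bound}

A \emph{state} on a graph $\bG$ declares each vertex \emph{waiting}, \emph{active} or \emph{finished}. It partitions the active vertices into a finite ordered list of nonempty \emph{boxes}, and specifies a symmetric relation on the boxes, called being \emph{linked}. Every box is linked with itself.

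\begin{defn}[Diary]\label{def.diary}
There are four \emph{moves} from one state to another.
\begin{description}
\item[Birth] A nonempty set of waiting vertices becomes a new box. It is placed first and is linked with no other box.
\item[Split] A box is divided into two consecutive boxes. They are linked with each other and inherit its other links.
\item[Link] Two unlinked boxes become linked.
\item[Exit] A box $\{w\}$ is removed and $w$ becomes finished. This is allowed only if the boxes unlinked with $\{w\}$ are pairwise linked, and their union is the set of unfinished neighbors of $w$.
\end{description}
A \emph{diary} of $\bG$ is a sequence of states, of length at most $\om$, which starts with all vertices waiting, proceeds by moves, and in which every vertex exits.
\end{defn}

Once two vertices lie in linked boxes, they continue to do so until one of them exits. A diary of a graph with $p$ vertices has $p$ exits, $p$ births and splits in total, and at most $\binom p2$ links. So $\Di(\bG)$ is finite for finite $\bG$.

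\begin{example}\label{ex.small}
Up to isomorphism, a vertex has one diary. An edge has two: two births, followed by the exits in either order. A non-edge has five. Two consist of a birth, a split, and the exits in either order. Two consist of two births, a link, and the exits in either order. The fifth is birth, exit, birth, exit. These are the known degrees; see \cite[Table 1]{HKVZ}.
\end{example}

Let $g:\bG\to\bK$ be an embedding. A state $\sigma$ on $\bK$ pulls back to a state $g^*\sigma$ on $\bG$, by taking preimages and discarding empty boxes. Each move pulls back to a move of the same kind or to no change. So a diary $\Delta$ of $\bK$ pulls back, after repeated states are deleted, to a diary $g^*\Delta$ of $\bG$.

\begin{defn}[Realization]\label{def.realize}
Given a map $e$ from the vertices of $\bG$ to $\om$ and a level $n$, define a state $\sigma_n(e)$ as follows. A vertex $v$ is finished if $e(v)<n$. Otherwise it is waiting if $\tr_n(e(v))$ is empty, and active if not. Active vertices share a box when their images have the same trace at level $n$. Boxes are ordered as their traces are, and are linked when their traces intersect.

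An embedding $e:\bG\to\HH_3$ \emph{realizes} a diary $\Delta$ if $\langle\sigma_n(e):n<\om\rangle$, with repetitions deleted, equals $\Delta$.
\end{defn}

Since $\sigma_n(e\circ g)=g^*\sigma_n(e)$, if $e$ realizes $\Delta$ then $e\circ g$ realizes $g^*\Delta$.

\begin{thm}[Upper Bound]\label{thm.upper}
Let $\Delta$ be a diary of $\HH_3$, let $\bG$ be finite, and let $\chi$ be a finite coloring of $\Emb(\bG,\HH_3)$. There is an embedding $f:\HH_3\to\HH_3$ such that, for $g\in\Emb(\bG,\HH_3)$, the color $\chi(f\circ g)$ depends only on $g^*\Delta$. In particular, at most $|\Di(\bG)|$ such colors occur.
\end{thm}

We prove this in Subsection \ref{subsec.columns}, and construct a diary of $\HH_3$ in Subsection \ref{subsec.exist}.

\subsection{Canonically ordered columns}\label{subsec.columns}

A \emph{column} on a graph is a function from its vertices to $\{0,1,*\}$. Consider a state with boxes $B_0,\dots,B_{p-1}$. For each $J\sse p$ indexing pairwise linked boxes, including $J=\emptyset$, take the characteristic function of $\bigcup_{i\in J}B_i$. The \emph{block} of the state lists these columns in increasing order of $\sum_{i\in J}2^i$. The \emph{exit column} of $w$ has the value $*$ at $w$, the value $1$ on the boxes unlinked with $\{w\}$ when $w$ exits, and $0$ elsewhere.

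The \emph{matrix} of a diary is the concatenation of the blocks of its states, with the exit column inserted between the two blocks at each exit. The \emph{pattern} of a sequence of columns is the list of its distinct members, in order of first occurrence.

Fix a diary $\Delta$ of $\HH_3$, with matrix $\langle C_j:j<\om\rangle$. For each vertex $v$, let $s_v\in 2^{<\om}$ be the part of the row $\langle C_j(v):j<\om\rangle$ that precedes its $*$.

\begin{lem}\label{lem.rows}
The map $v\mapsto s_v$ embeds $\HH_3$ into $\Gamma$.
\end{lem}

\begin{proof}
Suppose $u$ exits before $v$. Then $|s_u|<|s_v|$, and by the exit rule $s_v(|s_u|)=1$ exactly when $u$ and $v$ are adjacent. If they are adjacent, they lie in unlinked boxes when $u$ exits, so they have never been in linked boxes. The $1$'s of each column lie in pairwise linked boxes of the current state. Hence $s_u$ and $s_v$ have no common $1$.
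\end{proof}

\begin{lem}\label{lem.pattern}
For every embedding $g:\bG\to\HH_3$, the sequence $\langle C_j\circ g:j<\om\rangle$ has the same pattern as the matrix of $g^*\Delta$.
\end{lem}

\begin{proof}
Deleting columns that have occurred earlier does not change a pattern. We make three such deletions in $\langle C_j\circ g:j<\om\rangle$.

First, in the block of each state $\sigma$, delete the column of $J$ whenever $J$ indexes some box that misses the range of $g$. Dropping that index gives the same column on $\bG$ from an earlier set. What remains is the block of $g^*\sigma$. It is in the right order, since two index sets are compared at the largest index where they differ.

Second, delete the exit columns of vertices outside the range of $g$. By the exit rule, each of them occurs in the preceding block.

Third, delete the block of $g^*\sigma$ whenever this state repeats the previous one. What is left is the matrix of $g^*\Delta$.
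\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.upper}]
Fix an embedding $\theta:\Gamma\to\HH_3$. Let $\pi=\langle\pi_0,\dots,\pi_{k-1}\rangle$ be the pattern of the matrix of some diary of $\bG$, and let $r:\om\to k$ be a rigid surjection. For each vertex $a$ of $\bG$, let $W_{\pi,r}(a)$ be the part of $\langle\pi_{r(j)}(a):j<\om\rangle$ that precedes its first $*$. Give $r$ the color $\chi(\theta\circ W_{\pi,r})$ if $W_{\pi,r}$ embeds $\bG$ into $\Gamma$, and one extra color otherwise. This color depends only on $r$ up to the first occurrence of $k-1$, so the coloring is locally constant.

There are finitely many $\pi$. By Theorem \ref{thm.CS}, there is an $h$ such that for each $\pi$ the color of $r\circ h$ does not depend on $r$. Put $f(v)=\theta(s_v^h)$. This is an embedding by Lemmas \ref{lem.Gamma} and \ref{lem.rows}.

Given $g$, let $\pi$ be the pattern of the matrix of $g^*\Delta$. By Lemma \ref{lem.pattern}, there is a rigid surjection $r$ with $C_j\circ g=\pi_{r(j)}$ for all $j$. Then $s_{g(a)}^h=W_{\pi,r\circ h}(a)$ for all $a$. So $\chi(f\circ g)$ is the color of $r\circ h$, which depends only on $\pi$.
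\end{proof}

\subsection{A diary representing $\HH_3$}\label{subsec.exist}

\begin{lem}\label{lem.exist}
Every countable triangle-free graph has a diary.
\end{lem}

\begin{proof}
Enumerate the vertices and let them exit in turn. Throughout, no edge will lie within a box or join two linked boxes. Let $w$ be the next vertex. If $w$ is waiting, make $\{w\}$ a box by a birth. If $w$ has waiting neighbors, make them a box by another birth; they form an independent set. Split boxes until $\{w\}$ is a box and every box is contained in $N(w)$ or disjoint from it. Then link, one pair at a time, all unlinked boxes that have no edge between them.

Now the boxes unlinked with $\{w\}$ are those contained in $N(w)$. They contain all unfinished neighbors of $w$, and they are pairwise linked because $N(w)$ is independent. So $w$ may exit.
\end{proof}

\section{Canonical partitions}\label{sec.canon}

\subsection{Persistence}

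Fix a copy $\HH\sse\HH_3$ of $\HH_3$. Traces are still computed in $\HH_3$. A \emph{condition} is a pair $(I,F)$, where $F\sse\HH$ is finite and $I\sse F$ is independent. Its \emph{cone}
\[
[I,F]=\{x\in\HH\setminus F: N(x)\cap F=I\}
\]
is infinite, by the extension property of $\HH$. A condition $(I',F')$ \emph{extends} $(I,F)$ if $F'\supseteq F$ and $I'\cap F=I$; its cone is then contained in $[I,F]$. A set $X\sse\HH$ is \emph{dense in} $(I,F)$ if it meets the cone of every extension of $(I,F)$. Such a set is dense in every extension. It stays dense if we intersect it with $[I,F]$ or remove finitely many vertices.

\begin{lem}\label{lem.dense}
Let $n<\om$, and let $X_p$ be dense in $(I_p,F)$ for each $p$ in a finite index set. There are extensions $(I'_p,F')$ of $(I_p,F)$ and sets $X'_p\sse X_p$ such that:
\begin{enumerate}
\item[(a)] $X'_p$ is dense in $(I'_p,F')$, and its members are at least $n$ and have a common trace $t_p$ at level $n$;
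\item[(b)] if $p\ne q$ and $I_p\cap I_q=\emptyset$, then $I'_p\cap I'_q=\emptyset$ and $t_p\cap t_q=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
If a set dense in a condition is divided into finitely many pieces, some piece is dense in an extension. Otherwise we could extend repeatedly to miss each piece in turn, and so miss the whole set.

Treat the indices one at a time. At index $p$, discard the members of $X_p$ below $n$, divide the rest by their traces at level $n$, and keep a piece that is dense in an extension of the current condition. For the other indices $q$, enlarge $F$ in the same way but leave $I_q$ unchanged. The vertices added to $I_p$ lie outside the previous $F$, so no new intersection arises. This gives (a) and the first half of (b).

Suppose $I'_p\cap I'_q=\emptyset$, and pick $x\in X'_p\cap[I'_p,F']$. Then $x$ has no neighbor in $I'_q$, so $(I'_q\cup\{x\},F'\cup\{x\})$ is a condition extending $(I'_q,F')$. Hence some $y\in X'_q$ is adjacent to $x$. The traces $t_p$ of $x$ and $t_q$ of $y$ are therefore disjoint.
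\end{proof}

\begin{thm}[Persistence]\label{thm.persist}
Every diary of a finite or countably infinite graph $\bG$ is realized by an embedding $e:\bG\to\HH$.
\end{thm}

\begin{proof}
Let $\sigma^0,\sigma^1,\dots$ be the states of the diary. At stage $k$ we have a level $n=n_k$, values $e(v)<n$ for the finished vertices of $\sigma^k$, and a finite set $F\sse\HH$. For each box $B$ of $\sigma^k$ we also have a pair $(X_B,I_B)$, such that:
\begin{enumerate}
\item $X_B$ is dense in $(I_B,F)$, and its members are at least $n$ and have a common trace $t_B$ at level $n$;
\item the map $B\mapsto t_B$ is strictly increasing, and $t_B\cap t_C\neq\emptyset$ exactly when $B$ and $C$ are linked (in particular, $t_B\ne\emptyset$);
\item $I_B\cap I_C=\emptyset$ whenever $B$ and $C$ are unlinked.
\end{enumerate}
The set $X_B$ contains the candidates for the images of the vertices in $B$. Start with $n_0=0$ and $F=\emptyset$.

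\medskip
\noindent\emph{From stage $k$ to stage $k+1$.}
A box of $\sigma^{k+1}$ contained in a box of $\sigma^k$ inherits the pair of that box. If the move is the birth of $B$, we need a new pair. Apply Lemma \ref{lem.dense} at level $n$ to the existing pairs together with $n+1$ additional copies of $(\HH,\emptyset)$. The $n+1$ additional traces are pairwise disjoint subsets of $n$, so one of them is empty. Give the corresponding pair to $B$ and discard the other additional pairs. The old boxes keep their traces, and (3) holds for $\sigma^{k+1}$.

Next choose a set $\JJ$ of boxes of $\sigma^{k+1}$ and a vertex $z\ge n$ as follows.
\[
\begin{array}{lll}
\text{move} & \JJ & z\text{ is chosen in}\\ \hline
\text{birth of }B & \{B\} & [\emptyset,F]\\
\text{split into }B,C & \{C\} & [\emptyset,F]\\
\text{link of }B,C & \{B,C\} & [\emptyset,F]\\
\text{exit of }w & \text{the boxes unlinked with }\{w\} & X_{\{w\}}\cap[I_{\{w\}},F]
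\end{array}
\]
In the last case put $e(w)=z$. In every case the boxes in $\JJ$ are pairwise linked in $\sigma^{k+1}$, and $z$ has no neighbor in $I_B$ for $B\in\JJ$; for an exit, this follows from (3). So we may add $z$ to $F$, and to $I_B$ for each $B\in\JJ$. This extends all the conditions, and (3) holds for $\sigma^{k+1}$. Intersect each $X_B$ with its new cone. Its members are then adjacent to $z$ exactly when $B\in\JJ$.

Now apply Lemma \ref{lem.dense} at level $n_{k+1}=z+1$. This gives (1) and (3), and shows that unlinked boxes have disjoint traces. We check the rest of (2). The new traces end-extend the old ones, so old intersections and old strict inequalities remain. Two newly linked boxes have $z$ in both traces. The trace of a newborn box contains $z$ and nothing below $n$, so it is nonempty and comes first. The traces of the two halves of a split box agree and are nonempty below $n$, and they differ at $z$. If these two traces are in the wrong order, interchange the two pairs, which is harmless because the halves have the same links. This completes the step.

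\medskip
\noindent\emph{The map $e$ is an embedding.}
Every vertex exits, so $e$ is defined everywhere. The sets of candidates only shrink, and those for a box born after stage $k$ have empty trace at level $n_k$. So if $v$ is unfinished in $\sigma^k$, then $e(v)\ge n_k$, and $\tr_{n_k}(e(v))$ is $t_B$ if $v\in B$ and is empty if $v$ is waiting. By (2),
\[
\sigma_{n_k}(e)=\sigma^k\quad\text{for all }k.
\]
Suppose $w$ exits between stages $k$ and $k+1$, and $v$ exits later. Then $e(v)>z=e(w)$, and $z\in\tr_{n_{k+1}}(e(v))$ exactly when $v$ lies in a box of $\JJ$. By the exit rule, this happens exactly when $v$ is adjacent to $w$.

\medskip
\noindent\emph{No other states occur.}
As the level rises, a trace may become nonempty, two traces may become distinct, and two traces may begin to intersect. None of these changes is ever undone, and distinct traces keep their order. So among the vertices unfinished in $\sigma^{k+1}$, the only change between levels $n_k$ and $n_{k+1}$ is the one made by the move. It happens at a single level, because vertices in one box of $\sigma^{k+1}$ have images with the same trace at level $n_{k+1}$.

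If the move is the exit of $w$, then $w$ stays active through level $n_{k+1}-1$. It gains no link on the way, since $e(w)$ is adjacent to the images of all vertices in boxes unlinked with $\{w\}$. In all cases, then, the state on this interval changes once, from $\sigma^k$ to $\sigma^{k+1}$. Hence $e$ realizes the diary.
\end{proof}

\begin{thm}[Canonical Partitions]\label{thm.main}
Let $\bG$ be a finite triangle-free graph, and let $\chi$ be a finite coloring of $\Emb(\bG,\HH_3)$. There is a copy $\HH$ of $\HH_3$ such that every embedding of $\bG$ into $\HH$ realizes a diary, and its color depends only on that diary. Moreover, every diary of $\bG$ is realized in every copy of $\HH_3$.
\end{thm}

\begin{proof}
The last assertion is part of Theorem \ref{thm.persist}. By Lemma \ref{lem.exist} and Theorem \ref{thm.persist}, there are a diary $\Delta$ of $\HH_3$ and an embedding $e:\HH_3\to\HH_3$ realizing it. Each $e\circ g$, for $g\in\Emb(\bG,\HH_3)$, realizes $g^*\Delta$.

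Apply Theorem \ref{thm.upper} to the coloring $g\mapsto(\chi(e\circ g),g^*\Delta)$ to obtain $f$, and let $\HH$ be the range of $e\circ f$. Every embedding of $\bG$ into $\HH$ realizes a diary, and at most $|\Di(\bG)|$ pairs (color, diary) occur among these embeddings. By Theorem \ref{thm.persist}, all $|\Di(\bG)|$ diaries occur. So each diary occurs with exactly one color.
\end{proof}

If an embedding realizes a diary, call the isomorphism class of that diary the \emph{type} of its image. A copy of $\bG$ has at most one type, since two embeddings onto it differ by an automorphism of $\bG$.

\begin{cor}\label{cor.main}
Classify the copies of $\bG$ by type, adding those without a type to any one class. This partition is canonical, and
\[
T(\bG,\HH_3)=|\Di(\bG)|/|\Aut(\bG)| .
\]
\end{cor}

\begin{proof}
A coloring of copies is also a coloring of embeddings, and two copies of the same type are images of embeddings realizing the same diary. So the partition is canonical by Theorem \ref{thm.main}. The group $\Aut(\bG)$ acts freely on $\Di(\bG)$, because a diary orders the vertices linearly by their exits. This gives the number of types.
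\end{proof}

Theorem \ref{thm.main} also shows that the degree for embeddings is $|\Di(\bG)|$. With $\Delta$ and $e$ as in its proof, expand $\HH_3$ by relations that record $g^*\Delta$ for each finite tuple $g$. Exactly $|\Di(\bG)|$ expansions of $\bG$ occur, and each occurs in every copy $\HH$ of $\HH_3$, by Theorem \ref{thm.persist} applied to $e[\HH]$. So this expansion is a big Ramsey structure in the sense of Zucker \cite{Z1}.

\subsection{Essential pair similarity}\label{subsec.ep}

We finish by translating the result into the language of \cite{D2}. For vertices $x$ and $y$, possibly equal, let $\mu(x,y)$ be the length of the meet of $c_x$ and $c_y$. Let $\lambda(x,y)$ be the least $\ell$ with $c_x(\ell)=c_y(\ell)=1$, or $\infty$ if there is none. An \emph{ep-similarity} between two antichains of coding nodes is an isomorphism of the graphs they represent which preserves the lexicographic order and all comparisons among the values of $\mu$, the values of $\lambda$, and $\infty$. Without $\lambda$ this is strong similarity; $\lambda$ adds the order in which pairs become linked.

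Let $\Simp(\bG)$ be the set of ep-similarity classes of antichains that represent $\bG$ and realize a diary. Spelled out, the last requirement has three parts. No node of the antichain consists only of $0$'s. Each level carries at most one event: a coding node, a first $1$, a split of a nonzero node, or a newly linked pair. A node with passing number $0$ at a shorter coding node is linked with it, unless it has only $0$'s up to that level.

\begin{prop}\label{prop.ep}
Suppose two embeddings of $\bG$ realize diaries. Their images are antichains, and the diaries are equal exactly when the induced bijection of the images is an ep-similarity. Hence the classes in $\Simp(\bG)$ give the canonical partition, and
\[
T(\bG,\HH_3)=|\Simp(\bG)| .
\]
\end{prop}

\begin{proof}
Identify $\bG$ with its image under an embedding $e$ that realizes a diary. A vertex is alone in its box when it exits, so the image is an antichain.

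In $\sigma_n(e)$, a vertex $v$ is finished exactly when $\mu(v,v)<n$, and an unfinished $v$ is active exactly when $\lambda(v,v)<n$. Active vertices $u,v$ lie in different boxes exactly when $\mu(u,v)<n$, and in linked boxes exactly when $\lambda(u,v)<n$. Boxes are ordered as the nodes are. So ep-similar embeddings pass through the same states.

Conversely, each finite value of $\mu$ or $\lambda$ is the level of a move that can be read from the diary. For $\mu(v,v)$ it is the exit of $v$. For $\mu(u,v)$ with $u\ne v$, it is the birth or split that separates $u$ from $v$; this move also determines their lexicographic order. For $\lambda(u,v)$ it is the move that first puts $u$ and $v$ in linked boxes, and $\lambda(u,v)=\infty$ if there is no such move. Successive moves occur at increasing levels, so the diary determines all the comparisons. The last assertion now follows from Corollary \ref{cor.main}.
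\end{proof}

\begin{rem}
The definitions printed in \cite{D2} differ from these in two ways that affect the count.

First, they require every nonadjacent pair to be linked, with no exception for a node that is still zero. This leaves at most four types of non-edge. It excludes the fifth diary of Example \ref{ex.small}, which persists by Theorem \ref{thm.persist}.

Second, they do not record the level at which the leftmost node receives its first $1$. Consider a path with two edges whose endpoints are born together. The middle vertex may be born later, either before or after the endpoints split. The printed definition does not distinguish these two diaries, but both persist.

So both amendments are necessary, and the amended count is the one obtained in \cite{B1,B2}. The further requirement in \cite{D2} that representatives be strongly skew is only a normalization. The coding tree used there contains a strongly skew antichain representing $\HH_3$ \cite[Lemma 9.1]{D1}, and by Theorem \ref{thm.persist} every class has a member inside it.
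\end{rem}

\end{document}
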